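\documentclass[a4paper]{amsart}

\title[Strong generators from one operator product]{Strong generators of the
subregular $\mathcal{W}$-algebra of type $A$ from one operator product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\NO}[1]{\mathopen{:}#1\mathclose{:}}
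\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{abstract}
We give a short proof that the elements written down by Genra and Kuwabara
strongly generate the subregular $\calW$-algebra
$\calW^{K_0-N}(\frsl_N,f_{sub})$, at every level where they are defined.
The neutral generators are read off from the operator product of the two
charged ones, which we expand in closed form at all levels.
At critical level we recover the center, the OPE and Adamovi\'c's fermionic
realization.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum Drinfeld--Sokolov reduction attaches a vertex algebra
$\calW^k(\mathfrak{g},f)$ to a simple Lie algebra $\mathfrak{g}$, a nilpotent
element $f$ and a level $k$ \cite{FF,KRW}. The weights of its strong
generators are known in general \cite{KW}, but formulas for the generators are
harder to obtain. This paper concerns
$\calW^{K_0}=\calW^{K_0-N}(\frsl_N,f_{sub})$, where $f_{sub}$ is subregular.
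Genra \cite{Genra} identified it with the algebra $W^{(2)}_N$ of Feigin and
Semikhatov \cite{FS}, which is cut out of a lattice vertex algebra by screening
operators. It contains a Heisenberg element $H$ and two charged elements $E$
and $F$.

For a principal nilpotent element of $\frsl_N$, generators are given by
noncommutative elementary symmetric polynomials \cite{FL,AM}. Genra and
Kuwabara \cite{GK} found the subregular counterpart. Their main theorem says
that $E$, $H$, $F$ and certain explicit elements $W_2,\dots,W_{N-1}$ strongly
generate $\calW^{K_0}$ for $K_0\ne1$; a variant with elements $U_m$ covers
every $K_0$. They apply each screening operator to a generating function,
renormalize its coefficients by Gauss's hypergeometric theorem, and finish by
induction on the conformal weight. Explicit formulas of this kind are an input
to later work such as \cite{Fehily,AFN,CDS}. We do not know of another proof
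of the theorem.

In Section~\ref{sec:gen} we prove both versions without applying a screening
operator to $W_m$ or $U_m$. The point is the identity
\[
 E(z)F=(-1)^{N+1}\sum_{m=0}^{N}\lambda_m U_m\,z^{m-N}+O(z),
 \qquad \lambda_m=\prod_{j=0}^{N-m-1}\bigl(1-j(K-1)\bigr),
\]
where the shifted level $K$ is an indeterminate, together with a twist of it
that produces the $W_m$ (Proposition~\ref{prop:product}). The left side lies in
the $\calW$-algebra because $E$ and $F$ do, and $\lambda_m$ can be cancelled
before $K$ is specialized. A comparison of dimensions then gives strong
generation (Theorem~\ref{thm:main}).

In Section~\ref{sec:critical} we set $K=0$. The same identity yields the OPE of
$E$ and $F$ found in \cite{GK} (Theorem~\ref{thm:OPE}). We also determine the
center (Proposition~\ref{prop:center}) without the comparison with the
Feigin--Frenkel center \cite{Arakawa} on which \cite{GK} relies, and we deduce
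the realization conjectured by Adamovi\'c and first proved in \cite{GK}
(Theorem~\ref{thm:fermion}).

The generators, the statements just listed, and the idea of testing generators
in Zhu's $C_2$ algebra are due to \cite{GK}. Feigin and Semikhatov already wrote
$E(z)F(w)$ in a factorized form \cite[(2.21)]{FS} and computed its leading
poles; the untwisted case of \eqref{eq:factorized} below is a version of their
formula. Fehily \cite[Section 2.1]{Fehily} notes that the neutral generators all
occur in this product, and \cite{GK} expands it at critical level by commuting
$E$ through the factors of $F$, as we do. Our contribution is to identify its
coefficients with the elements of \cite{GK} at every level, and to base the
proof on that identification. No result proved in \cite{GK} is used. Statement
numbers in \cite{GK} refer to the arXiv version of November 2018.

\section{The subregular $\calW$-algebra and its screening operators}
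\label{sec:setup}

Fix $N\ge2$. Let $K$ be an indeterminate, and put $\kappa=K-1$ and
$R=\C[K,\kappa^{-1}]$. Our conventions for vertex algebras are those of
\cite{Kac}. The field of $v$ is $v(z)=\sum_n v_{(n)}z^{-n-1}$, and $\partial$ is
the translation operator. Elements $v^i$ \emph{strongly generate} a vertex
algebra if it is spanned by the vectors
$v^{i_1}_{(-n_1)}\cdots v^{i_r}_{(-n_r)}\One$ with all $n_j\ge1$.

Let $\bbV$ be the free $\C[K]$-module on $Y,Q,A_1,\dots,A_{N-1}$, with the
symmetric form whose nonzero values on this basis are
\[
 (A_i,A_i)=2K,\qquad (A_i,A_{i+1})=(A_1,Q)=-K,\qquad (Q,Q)=(Q,Y)=1 .
\]
For $\mu\in\bbV$, let $\calH_\mu$ be the Fock module with highest weight vector
$e^\mu$ over the Heisenberg algebra
$[a_{(m)},b_{(n)}]=m(a,b)\delta_{m+n,0}$. On it,
$\partial e^\mu=\mu_{(-1)}e^\mu$ and $[\partial,a_{(n)}]=-na_{(n-1)}$. Put
\[
 \Gamma_a(z)=\exp\Bigl(\sum_{n\ge1}\frac{a_{(-n)}}{n}z^n\Bigr).
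\]
Then
\begin{equation}\label{eq:Gamma}
 [\partial,\Gamma_a(z)]=(\partial_z-a_{(-1)})\Gamma_a(z),\qquad
 \Gamma_a(z)\One=\exp\bigl(z(\partial+a_{(-1)})\bigr)\One .
\end{equation}
The first identity follows from $[\partial,a_{(-n)}]=na_{(-n-1)}$, and the
second follows by applying the first to $\One$.

For $b\in\{Q,A_1,\dots,A_{N-1}\}\cup\Z Y$, the vertex operator
$e^b(z)=\sum_n e^b_{(n)}z^{-n-1}$ acts on $\calH_{mY}$ by
\begin{equation}\label{eq:vertex}
 e^b(z)=z^{m(b,Y)}\,\Gamma_b(z)\,\tau_b\,
 \exp\Bigl(-\sum_{n\ge1}\frac{b_{(n)}}{n}z^{-n}\Bigr).
\end{equation}
Here $\tau_b$ sends $e^{mY}$ to $e^{mY+b}$ and commutes with $a_{(n)}$ for
$n\ne0$. The usual relations hold:
\begin{equation}\label{eq:comm}
 [\partial,e^b(z)]=\partial_z e^b(z),\qquad
 [a_{(-1)},e^b(z)]=(a,b)z^{-1}e^b(z).
\end{equation}
The space $\calV=\bigoplus_{m\in\Z}\calH_{mY}$ is a vertex algebra over $\C[K]$.
We grade it by giving $e^{mY}$ weight $m$ and $a_{(-n)}$ weight $n$.

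Let $\calW$ be the subregular $\calW$-algebra over $\C[K]$, whose
specialization at $K=K_0$ is $\calW^{K_0}$. Its conformal weights are taken with
respect to the good grading of $\frsl_N$ in which the first simple root has
degree $0$ and the others have degree $1$. We quote three results, all of which
are also used in \cite{GK} or are general facts. The first is the realization in
which the main theorem is formulated.

\begin{proposition}[{\cite[Theorem 6.9]{Genra}, in the form over $\C[K]$
recalled in \cite[Section 2]{GK}}]\label{prop:screening}
As a graded vertex algebra over $\C[K]$,
\[
 \calW\simeq\Ker e^{Q}_{(0)}\cap\bigcap_{i=1}^{N-1}\Ker e^{A_i}_{(0)}
 \subset\calV .
\]
\end{proposition}

\begin{proposition}[{\cite[Theorem 4.1]{KW}}]\label{prop:type}
For every $K_0\in\C$, the vertex algebra $\calW^{K_0}$ is strongly generated by
$N+1$ homogeneous elements: one of each weight $1,2,\dots,N-1$, one more of
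weight $1$, and one more of weight $N-1$.
\end{proposition}

For a vertex algebra $V$, Zhu's $C_2$ algebra $\Abar(V)=V/V_{(-2)}V$ is a
commutative algebra with product induced by $u_{(-1)}v$.

\begin{proposition}[{\cite[Section 4]{Li}}]\label{prop:C2}
Let $V$ be a $\Z_{\ge0}$-graded vertex algebra with $V_0=\C\One$. Homogeneous
elements of positive weight strongly generate $V$ if and only if their images
generate the algebra $\Abar(V)$.
\end{proposition}

We identify $\calW$ with its image in $\calV$, and write
$\calW_R\subset\calV_R$ for the localizations. The screening operators are
$\C[K]$-linear and take values in free modules. Hence
\begin{equation}\label{eq:divide}
 0\ne p\in\C[K],\quad v\in\calV,\quad pv\in\calW
 \quad\Longrightarrow\quad v\in\calW,
\end{equation}
and the same holds over $R$. Taking $p=K-K_0$ shows that $\calW^{K_0}$ embeds
in the specialization $\calV^{K_0}$ of $\calV$.

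\section{Strong generators}
\label{sec:gen}

For $1\le i\le N$ put $B_i=Q+A_1+\dots+A_{i-1}$, so that $Y,B_1,\dots,B_N$ is a
basis of $\bbV$. Define operators
\[
 \rho_0=\kappa(\partial+Y_{(-1)}),\qquad \rho_i=\rho_0+B_{i\,(-1)}
 \quad(1\le i\le N)
\]
and elements
\[
 H=\Bigl(\frac{K(N-1)}{N}-1\Bigr)Y+\frac1N\sum_{i=1}^N B_i,\qquad
 E=e^{Y},\qquad F=-\rho_N\cdots\rho_1e^{-Y}.
\]
The Gram matrix gives $(H,Q)=(H,A_i)=0$ and $(H,Y)=1$. By \eqref{eq:comm}, for
$1\le j\le N$,
\begin{equation}\label{eq:pass}
 e^b(z)\rho_j=\bigl(\rho_j-\kappa\partial_z-(b,\kappa Y+B_j)z^{-1}\bigr)e^b(z),
\end{equation}
and the pairing $(b,\kappa Y+B_j)$ equals $1$, $K\delta_{j,1}$ and
$K(\delta_{j,i+1}-\delta_{j,i})$ for $b=Y$, $Q$ and $A_i$ respectively.

The next lemma is due to Feigin and Semikhatov \cite{FS}. We include a proof so
that no screening computation is left to a reference.

\begin{lemma}\label{lem:EHF}
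The elements $E$, $H$ and $F$ lie in $\calW$.
\end{lemma}

\begin{proof}
Let $b$ be $Q$ or $A_i$, and write $S_n=e^b_{(n)}$. Since $(b,Y)\in\{0,1\}$ and
$(b,H)=0$, the series $e^b(z)E$ and $e^b(z)H$ have no pole, so $S_0E=S_0H=0$.
For $F$ we use \eqref{eq:pass} in the form
\[
 S_n\rho_j=\rho_jS_n+\bigl(n\kappa-(b,\kappa Y+B_j)\bigr)S_{n-1}.
\]
If $b=Q$, then $S_0$ commutes with $\rho_2,\dots,\rho_N$, and
\[
 S_0\rho_1e^{-Y}=(\rho_1S_0-KS_{-1})e^{-Y}=(\rho_1-KQ_{(-1)})e^{Q-Y}=0 .
\]
If $b=A_i$, then $S_0$ commutes with $\rho_{i+2},\dots,\rho_N$. The vector
$v=\rho_{i-1}\cdots\rho_1e^{-Y}$ involves only elements of $\bbV$ orthogonal to
$A_i$. So $S_0v=0$ and $S_{-2}v=A_{i\,(-1)}S_{-1}v$ by \eqref{eq:vertex}. Hence
\[
 S_0\rho_{i+1}\rho_iv=(\rho_{i+1}S_0-KS_{-1})\rho_iv
 =K(\rho_{i+1}-\rho_i)S_{-1}v-KS_{-2}v=0 .\qedhere
\]
\end{proof}

For operators $\xi_1,\dots,\xi_N$, let
$e_r(\xi)=\sum_{i_1>\dots>i_r}\xi_{i_1}\cdots\xi_{i_r}$. Put
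$\sigma_i=\rho_i-H_{(-1)}$ for $0\le i\le N$, and
\[
 c_k=\prod_{j=1}^k\frac{j\kappa+1}{j\kappa},\qquad
 \lambda_m=\prod_{j=0}^{N-m-1}(1-j\kappa).
\]

\begin{definition}[{\cite[Definition 3.8 and Remark 3.14]{GK}}]\label{def:W}
For $0\le m\le N$, define elements of $\calV_R$ of weight $m$ by
\begin{align*}
 U_m&=\sum_{k=0}^m(-1)^{m+k}c_k\,e_{m-k}(\rho_1,\dots,\rho_N)\,\rho_0^k\,\One,\\
 W''_m&=\sum_{k=0}^m(-1)^{m+k}c_k\,e_{m-k}(\sigma_1,\dots,\sigma_N)\,
   \sigma_0^k\,\One,\\
 W_m&=W''_m-\sum_{k=1}^m(-1)^kc_k\,W_{m-k\,(-1)}(H_{(-1)})^k\,\One .
\end{align*}
\end{definition}

Thus $W_0=\One$, and $W_1=0$ because $W''_1=-c_1H$. The factor $\kappa^k$ in
$\rho_0^k$ cancels the denominator of $c_k$, so $U_m\in\calV$. In \cite{GK} the
last sum is printed with the range $0\le k\le m-1$, which puts $W_m$ on both
sides. The range above is the one required by \cite[Lemma 3.10]{GK}; our proof
of Theorem~\ref{thm:main} does not depend on the coefficients in this sum.

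\begin{proposition}\label{prop:product}
In $\calV_R((z))$ we have
\begin{align}
 E(z)F&=(-1)^{N+1}\sum_{m=0}^N\lambda_mU_m\,z^{m-N}+O(z),\label{eq:U}\\
 \Gamma_{-H/\kappa}(z)E(z)F
 &=(-1)^{N+1}\sum_{m=0}^N\lambda_mW''_m\,z^{m-N}+O(z).\label{eq:W}
\end{align}
\end{proposition}

\begin{proof}
Take $t=0$ for \eqref{eq:U} and $t=1$ for \eqref{eq:W}, and put
\[
 \Phi(z)=\Gamma_{-tH/\kappa}(z)E(z),\qquad \xi_i=\rho_i-tH_{(-1)},\qquad
 D=\kappa\partial_z+z^{-1}.
\]
By \eqref{eq:pass}, $E(z)\rho_i=(\rho_i-D)E(z)$ for $1\le i\le N$. Combining
this with \eqref{eq:Gamma} gives
\[
 \Phi(z)\rho_i=(\xi_i-D)\Phi(z),\qquad
 \Phi(z)e^{-Y}=\Gamma_{Y-tH/\kappa}(z)\One=\exp(z\xi_0/\kappa)\One .
\]
The operator $D$ acts only on $z$, so it commutes with every $\xi_i$. Therefore
\begin{equation}\label{eq:factorized}
\begin{split}
 \Phi(z)F&=-(\xi_N-D)\cdots(\xi_1-D)\exp(z\xi_0/\kappa)\One\\
 &=(-1)^{N+1}\sum_{r=0}^N\sum_{k\ge0}(-1)^r\,
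   \frac{D^{N-r}z^k}{k!\,\kappa^k}\;e_r(\xi_1,\dots,\xi_N)\,\xi_0^k\,\One .
\end{split}
\end{equation}
Write $m=r+k$. Since $Dz^j=(j\kappa+1)z^{j-1}$, the terms with $m>N$ are $O(z)$.
For $m\le N$, splitting the product at $j=0$ gives
\[
 \frac{D^{N-r}z^k}{k!\,\kappa^k}
 =\frac{z^{m-N}}{k!\,\kappa^k}\prod_{j=m-N+1}^{k}(j\kappa+1)
 =\lambda_m\,c_k\,z^{m-N}.
\]
As $(-1)^r=(-1)^{m+k}$, the sum over $k$ with $m$ fixed is the one in
Definition~\ref{def:W}.
\end{proof}

\begin{proposition}\label{prop:belong}
For $0\le m\le N$ we have $U_m\in\calW$ and $W''_m,W_m\in\calW_R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:EHF}, the left sides of \eqref{eq:U} and \eqref{eq:W} have
coefficients in $\calW$ and $\calW_R$ respectively. Each $\lambda_m$ is a
nonzero polynomial in $K$, so \eqref{eq:divide} gives $U_m\in\calW$ and
$W''_m\in\calW_R$. The recursion in Definition~\ref{def:W} then gives
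$W_m\in\calW_R$.
\end{proof}

The division took place before specializing, so the conclusion also applies at
the levels where some $\lambda_m$ vanishes.

Now fix $K_0\in\C$, and let $P=\C[x^{\pm1},y_1,\dots,y_N]$. Define a linear map
$\pi\colon\calV^{K_0}\to P$ on the monomial basis by
\[
 \pi(e^{mY})=x^m,\qquad \pi(B_{i\,(-1)}v)=y_i\,\pi(v),\qquad
 \pi(Y_{(-1)}v)=\pi(a_{(-n)}v)=0\quad(n\ge2).
\]

\begin{lemma}\label{lem:pi}
For $u,v\in\calV^{K_0}$ we have $\pi(u_{(-1)}v)=\pi(u)\pi(v)$ and
$\pi(u_{(-2)}v)=0$. In particular $\pi\circ\partial=0$, and $\pi$ induces an
algebra homomorphism $\Abar(\calW^{K_0})\to P$.
\end{lemma}

\begin{proof}
Let $u=a^1_{(-n_1)}\cdots a^r_{(-n_r)}e^{mY}$. Its field is the normally ordered
product of the fields $\partial_z^{n_j-1}a^j(z)/(n_j-1)!$ and $e^{mY}(z)$. Since
$(Y,Y)=0$, the power of $z$ in front of \eqref{eq:vertex} is $1$. Expand
$u(z)v$, with the creation operators on the left. A creation operator that comes
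with a positive power of $z$ is either $Y_{(-1)}$ or some $a_{(-n)}$ with
$n\ge2$, so $\pi$ kills every term containing one. Each operator $a_{(n)}$ with
$n\ge0$ comes with a negative power of $z$. Hence
$\pi(u(z)v)\in\pi(u)\pi(v)+z^{-1}P[z^{-1}]$. Now take the coefficients of $z^0$
and $z^1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.13 and Remark 3.14]{GK}}]\label{thm:main}
Let $N\ge2$.
\begin{enumerate}
\item For every $K_0\in\C\setminus\{1\}$, the elements
 $E,H,W_2,\dots,W_{N-1},F$ strongly generate $\calW^{K_0-N}(\frsl_N,f_{sub})$.
\item For every $K_0\in\C$, so do the elements $E,H,U_2,\dots,U_{N-1},F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements lie in $\calW^{K_0}$ by Lemma~\ref{lem:EHF} and
Proposition~\ref{prop:belong}. Let $s_m$ be the $m$-th elementary symmetric
polynomial in $y_1,\dots,y_N$. Under $\pi$, the operator $\partial+Y_{(-1)}$
becomes $0$, and $\rho_i$ becomes multiplication by $y_i$ for $i\ge1$. Thus
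\[
 \pi(E)=x,\qquad \pi(H)=s_1/N,\qquad \pi(U_m)=(-1)^ms_m,\qquad
 \pi(F)=-x^{-1}s_N .
\]
Likewise $\sigma_0$ becomes $-s_1/N$, and $\sigma_i$ becomes $y_i-s_1/N$. So for
$K_0\ne1$ and $m\ge2$, the element $\pi(W''_m)$ lies in
$(-1)^ms_m+\C[s_1,\dots,s_{m-1}]$. By the recursion, so does $\pi(W_m)$. Hence
the image of either list generates the field $\C(x,s_1,\dots,s_N)$, of
transcendence degree $N+1$. By Lemma~\ref{lem:pi}, the $N+1$ members of either
list are therefore algebraically independent in $\Abar=\Abar(\calW^{K_0})$.

Their weights are exactly those in Proposition~\ref{prop:type}. Let $S$ be the
graded polynomial ring on $N+1$ variables of these weights. Either list defines
a graded injection $S\to\Abar$. On the other hand, $\Abar$ is a graded quotient
of $S$ by Propositions~\ref{prop:type} and~\ref{prop:C2}. The graded pieces of
$S$ are finite-dimensional, so the injection is onto.
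Proposition~\ref{prop:C2} completes the proof.
\end{proof}

\begin{remark}
Since $(-1)^kc_k=\binom{-K/\kappa}{k}$, the element $(-1)^mW''_m$ is the
coefficient of $u^m$ in
$(1+u\sigma_N)\cdots(1+u\sigma_1)(1+u\sigma_0)^{-K/\kappa}\One$. This is a
pseudo-differential Miura operator of the kind introduced in \cite{PR}. For the
dual superalgebra, the coefficients of such an operator are treated in
\cite{AFN} by a direct screening computation. One may view
\eqref{eq:factorized} as the corresponding integral kernel, in the spirit of
\cite[Section 3.4]{GR}. Our proofs do not use this interpretation.
\end{remark}

\section{Structure at critical level}
\label{sec:critical}

In this section $K=0$, so that $\kappa=-1$, $\lambda_m=(N-m)!$ and $c_k=0$ for
$k\ge1$. The $A_i$ now lie in the radical of the form. Hence
$\calV^0=\Pi\otimes\calC$, where $\Pi$ is generated by $H$, $Y$ and $e^{\pm Y}$,
and $\calC$ is the commutative vertex algebra generated by the $A_i$.

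The elements $X_i=\frac1N\sum_jB_j-B_i$ are linear combinations of the $A_j$,
and $-\sigma_i=\partial+X_{i\,(-1)}$ for $i\ge1$. Therefore
\[
 W_m=W''_m=e_m(\partial+X_{1\,(-1)},\dots,\partial+X_{N\,(-1)})\One\in\calC,
\]
and $W_m$ is central. Put $T=\partial-H_{(-1)}$, acting on $\Pi$. Then $-\rho_i$
is the sum of the commuting operators $T\otimes1$ and
$1\otimes(\partial+X_{i\,(-1)})$. Multiplying out, we get
\begin{equation}\label{eq:F}
 F=(-1)^{N+1}\sum_{m=0}^N T^{N-m}e^{-Y}\otimes W_m .
\end{equation}

\begin{proposition}[{\cite[Proposition 4.1]{GK}}]\label{prop:center}
The center of $\calW^{-N}(\frsl_N,f_{sub})$ is strongly generated by
$W_2,\dots,W_N$.
\end{proposition}

\begin{proof}
These elements strongly generate a vertex subalgebra $\calZ\subset\calC$, which
is contained in the center. By Theorem~\ref{thm:main} and \eqref{eq:F}, we have
$\calW^0\subset\Pi\otimes\calZ$. Expand a central element along a basis of
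$\calZ$. Each coefficient $p\in\Pi$ is killed by $H_{(n)}$ and $E_{(n)}$ for all
$n\ge0$, and it suffices to show that $p\in\C\One$.

From $H_{(0)}p=0$ we get $p\in\calH_0$. The series $E(z)p$ has no pole and
$\Gamma_Y(z)$ is an invertible power series, so \eqref{eq:vertex} gives
$\exp(-\sum_{n\ge1}Y_{(n)}z^{-n}/n)\,p=p$. By induction on $n$, it follows that
$Y_{(n)}p=0$ for all $n\ge1$. The form on $\C H\oplus\C Y$ is nondegenerate, so
a vector of its vacuum Fock module killed by all $H_{(n)}$ and $Y_{(n)}$ with
$n\ge1$ is a multiple of $\One$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{GK}}]\label{thm:OPE}
At critical level, $E(z)F(w)$ has singular part
\[
 (-1)^{N+1}\sum_{n=1}^{N}\frac{n!}{(z-w)^n}\sum_{m=0}^{N-n}\binom{N-m}{n}
 \bigl(W_{m\,(-1)}(\partial-H_{(-1)})^{N-n-m}\One\bigr)(w).
\]
\end{theorem}

\begin{proof}
Multiply \eqref{eq:W} by $\Gamma_{-H}(z)$. Since $W_m$ is central,
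\eqref{eq:Gamma} gives $\Gamma_{-H}(z)W_m=W_{m\,(-1)}\exp(zT)\One$. Thus
\[
 E(z)F=(-1)^{N+1}\sum_{m=0}^N(N-m)!\,z^{m-N}\,W_{m\,(-1)}\exp(zT)\One+O(z).
\]
Take the coefficient of $z^{-n}$.
\end{proof}

The leading pole $n=N$ is missing from the statement printed in \cite{GK},
although the computation there includes it.

Finally put $\alpha=\frac1N\sum_iB_i$ and $\beta=Y-\alpha=-H$. Then
$(\alpha,\alpha)=1$, $(\beta,\beta)=-1$ and $(\alpha,\beta)=0$. So $\Pi$ is a
subalgebra of the lattice vertex superalgebra
$V_{\Z\alpha}\otimes V_{\Z\beta}$, and $\Psi^\pm=e^{\pm\alpha}$ are free
fermions.

\begin{theorem}[{Adamovi\'c's conjecture, \cite[Theorem 4.5]{GK}}]
\label{thm:fermion}
The vertex algebra $\calW^{-N}(\frsl_N,f_{sub})$ is isomorphic to the subalgebra
of $V_{\Z\alpha}\otimes V_{\Z\beta}\otimes\calC$ strongly generated by $H(z)$,
the fields $W_2(z),\dots,W_{N-1}(z)$, and
\[
 \NO{e^{\beta}(z)\Psi^+(z)}\,,\qquad
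 \sum_{m=0}^N\NO{W_m(z)\,e^{-\beta}(z)\,\partial^{N-m}\Psi^-(z)}\,.
\]
\end{theorem}

\begin{proof}
Up to signs, $e^{\pm Y}=\Psi^\pm\otimes e^{\pm\beta}$. We have
$T=\partial+\beta_{(-1)}$ and $(\partial+\beta_{(-1)})e^{-\beta}=0$, so
$T^n(\Psi^-\otimes e^{-\beta})=\partial^n\Psi^-\otimes e^{-\beta}$. By
\eqref{eq:F}, the two displayed fields are therefore $E(z)$ and $F(z)$ up to
sign. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
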